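\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cH}{\mathcal H}
\newcommand{\tV}{\widetilde{\mathfrak V}}
\newcommand{\tW}{\widetilde{\mathfrak W}}

\begin{document}

\title[Automatic continuity and the isomorphism problem]{Automatic continuity and the isomorphism problem for homogeneous subvarieties of the noncommutative ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47L80, 46L07, 46L52, 46H40}

\begin{abstract}
Salomon, Shalit and Shamovich classified the algebras $H^\infty(\fV)$ of bounded noncommutative (nc) functions on homogeneous nc varieties in finitely many variables, up to weak-$*$ continuous, bounded and completely bounded isomorphism. We give a short proof of their classification. The new step is that every algebra isomorphism is bounded and weak-$*$ continuous. This follows from the closed range theorem, because the functions vanishing to a given order at the origin form a finitely generated right ideal of finite codimension. The joint spectral radius is then no longer needed, and the classification extends to purely algebraic isomorphisms.
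\end{abstract}

\maketitle

\section{Introduction}

A recurring question about algebras of analytic functions is how much of the underlying space the algebra remembers. In noncommutative (nc) function theory the points of the space are tuples of matrices. The basic domain is the \emph{nc ball} $\fB_d$, which consists of the strict row contractions $(X_1,\dots,X_d)$ of all sizes. A family of homogeneous free polynomials cuts out a \emph{homogeneous nc variety} $\fV\subseteq\fB_d$, and the bounded nc functions on $\fV$ form a dual operator algebra $H^\infty(\fV)$.

Salomon, Shalit and Shamovich \cite{SSS20} found the invariant that classifies these algebras up to bounded isomorphism. It is the \emph{similarity envelope} $\tV$, the set of tuples similar to a point of $\fV$, equipped with one of two distances $\delta_b$ and $\delta_{cb}$. These are the norm and the completely bounded norm of the difference of two point evaluations. Our purpose is to give a short proof of this result, in the following form.

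\begin{thm}\label{thm:main}
Let $d,e<\infty$. For homogeneous nc varieties $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item[(o)] There is an isomorphism of complex algebras $H^\infty(\fV)\to H^\infty(\fW)$.
\item There is such an isomorphism that is weak-$*$ continuous.
\item There is such an isomorphism that is bounded.
\item There is such an isomorphism that is completely bounded, as is its inverse.
\item Some nc biholomorphism of $\tW$ onto $\tV$ is bi-Lipschitz for $\delta_b$.
\item Some nc biholomorphism of $\tW$ onto $\tV$ is bi-Lipschitz for $\delta_{cb}$.
\item Some linear map carries $\tW$ onto $\tV$ and is bi-Lipschitz there for $\delta_b$.
\item Some linear map carries $\tW$ onto $\tV$ and is bi-Lipschitz there for $\delta_{cb}$.
\end{enumerate}
Moreover, every isomorphism $\alpha$ as in {\rm(o)} has the form $\alpha(f)=f\circ G$ for a unique nc biholomorphism $G\colon\tW\to\tV$. This map is $\delta_b$-bi-Lipschitz, and it is $\delta_{cb}$-bi-Lipschitz exactly when $\alpha$ and $\alpha^{-1}$ are completely bounded.
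\end{thm}

This is \cite[Theorem 1.1]{SSS20} with condition (o) added; finiteness of the number of variables is the standing assumption of \cite[Section 7]{SSS20}. One point of wording needs care. The closing sentence of \cite[Theorem 1.1]{SSS20} is printed with $\delta_{cb}$ for the isomorphisms in all of (a)--(c). The results that it summarizes, Theorem 7.1 and Corollary 6.3 there, give the version stated above. Taken literally, the printed sentence would say that each individual isomorphism is completely bounded. That is not proved in \cite{SSS20}, and we do not prove it either; see Question \ref{q:cb}.

The main obstacle in \cite{SSS20} is that a bounded isomorphism might send a point evaluation to a representation lying over the boundary of the ball. To exclude this, the authors describe the bounded finite dimensional representations, using theorems of Smith and Paulsen and a uniqueness theorem for representations over interior points. They then study the joint spectral radius through Perron--Frobenius theory and Vesentini's subharmonicity argument, and apply several maximum principles. The recent extension to general operator balls by Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS26} assumes that isomorphisms of $H^\infty$ algebras are weak-$*$ continuous. We remove the obstacle at the outset.

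\begin{thm}[Theorem \ref{thm:auto}]
Every algebra isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ is bounded and weak-$*$ continuous.
\end{thm}

The proof takes two paragraphs and involves no representations. Being a finitely generated right ideal of finite codimension is an algebraic property, and it forces an ideal to be weak-$*$ closed. For the full ball, automatic continuity is due to Davidson and Pitts \cite[Theorem 4.6]{DP98}, who also studied the ideals that we use. The idea of recognizing weak-$*$ closed sets without reference to the predual is familiar from work on uniqueness of preduals, such as \cite{DW11}, and the closed range argument itself is standard functional analysis. We have not seen it applied to the isomorphism problem.

The remaining steps adapt known ideas, and we prove them in full. The correspondence between isomorphisms and Lipschitz maps follows \cite[Sections 5 and 6]{SSS20}. Testing a weak-$*$ continuous representation on homogeneous polynomials of high degree appears in \cite[Section 3.2]{SSSS26}, and the similarity that we then write down is of Rota type; compare \cite[Theorem 3.8]{Pop14}. To fix the origin we use an explicit form of the disc trick of Davidson, Ramsey and Shalit \cite[Proposition 4.7]{DRS11}. The discs are found by the Schwarz lemma, following Hartz \cite[Section 9]{Har17}, and not through singular loci as in \cite{SSS20}. Finally, we pass to the graded part of an isomorphism, as was done for norm closed tensor algebras by Dor-On and Markiewicz \cite[Section 6]{DM14}; see also \cite[Theorem 3.4]{KS19}, \cite{HS24} and \cite[Proposition 7.7]{SSS20}. No result of \cite{SSS20} is used in the proof.

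Section \ref{sec:prelim} recalls the Hilbert space model of $H^\infty(\fV)$ and its grading. Section \ref{sec:auto} proves automatic continuity, Section \ref{sec:envelope} identifies isomorphisms with maps of similarity envelopes, and Section \ref{sec:class} completes the classification.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nc functions and homogeneous varieties}

Throughout, $d$ and $e$ are finite. For a $d$-tuple $X$ of $k\times k$ matrices put $\|X\|=\|\sum_i X_iX_i^*\|^{1/2}$. The ball $\fB_d$ consists of the tuples of all sizes with $\|X\|<1$. For a word $w=i_1\cdots i_n$ we write $|w|=n$ and $z^w=z_{i_1}\cdots z_{i_n}$.

The letters $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ always denote homogeneous nc varieties, that is, common zero sets in the ball of families of homogeneous free polynomials of positive degree. Thus $0\in\fV$, and $\lambda X\in\fV$ whenever $X\in\fV$, $\lambda\in\C$ and $\|\lambda X\|<1$.

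An \emph{nc map} is a map between sets of matrix tuples that preserves sizes and respects direct sums and similarities. The algebra $H^\infty(\fV)$ consists of the bounded nc maps from $\fV$ to single matrices, with the supremum norm on every $M_n(H^\infty(\fV))$. Each $f\in H^\infty(\fV)$ has a unique nc extension to
\[
\tV=\{S^{-1}XS : X\in\fV,\ S \text{ invertible}\},
\]
given by $f(S^{-1}XS)=S^{-1}f(X)S$; see \cite[Appendix]{KVV14}. We denote the extension by the same letter. An \emph{nc biholomorphism} $\tW\to\tV$ is a bijection which, like its inverse, extends to a locally bounded nc map on the similarity envelope of the ambient ball.

For $X\in\tV$ let $\Phi_X(f)=f(X)$. For $X,Y\in\tV$ of the same size, put
\[
\delta_b(X,Y)=\|\Phi_X-\Phi_Y\|,\qquad \delta_{cb}(X,Y)=\|\Phi_X-\Phi_Y\|_{cb}.
\]
These are metrics on each level. By Theorem \ref{thm:model}(ii) below, it does not matter whether the norms are computed on $H^\infty(\fV)$ or on $H^\infty(\fB_d)$. Points of different sizes are compared by passing to direct sums of copies of them. Since nc maps respect direct sums, Lipschitz estimates need only be checked for points of the same size.

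\subsection{The nc Drury--Arveson space}

Let $\cH^2_d$ be the Hilbert space of free power series in which the monomials $z^w$ are an orthonormal basis. If $p=\sum_{|w|=n}c_wz^w$, then $p(X)$ is the product of the row $(X^w)_{|w|=n}$ and the column $(c_wI)_{|w|=n}$. Hence
\begin{equation}\label{eq:hom}
\|p(X)\|\le \|X\|^n\|p\|_2 .
\end{equation}
So the elements of $\cH^2_d$ are nc functions on $\fB_d$, and point evaluations are bounded. Let $\cH^2_\fV$ be the space of their restrictions to $\fV$, with the quotient norm $\|\cdot\|_2$.

We take for granted the standard description of $H^\infty(\fV)$ as a multiplier algebra, which also defines its weak-$*$ topology. It can be found in \cite[Corollary 2.6, Section 3, Theorems 5.2 and 5.4]{SSS18}.

\begin{thm}\label{thm:model}
\begin{enumerate}[(i)]
\item $H^\infty(\fB_d)$ is the algebra of left multipliers of $\cH^2_d$.
\item Restriction induces a complete isometry of $H^\infty(\fB_d)/\{F:F|_\fV=0\}$ onto $H^\infty(\fV)$.
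\item The map $f\mapsto M_f$, where $M_fh=fh$, is a complete isometry of $H^\infty(\fV)$ onto a weak-$*$ closed subalgebra of $B(\cH^2_\fV)$.
\end{enumerate}
\end{thm}

In particular, multiplication in $H^\infty(\fV)$ is separately weak-$*$ continuous. Every $\Phi_X$ is weak-$*$ continuous, since $f(X)=(M_f1)(X)$. The evaluations separate functions and closed balls are weak-$*$ compact, so bounded pointwise convergence implies weak-$*$ convergence.

\subsection{Homogeneous expansions}

Let $P_n(\fV)$ be the finite dimensional space of restrictions to $\fV$ of homogeneous polynomials of degree $n$. For $h\in\cH^2_\fV$ put
\[
E_nh(X)=\frac1{2\pi}\int_0^{2\pi}h(e^{it}X)e^{-int}\,dt ,
\]
so that $E_nh\in P_n(\fV)$ and $h(\lambda X)=\sum_n\lambda^nE_nh(X)$. Define
\[
I_n(\fV)=\{f\in H^\infty(\fV): E_mf=0 \text{ for all } m<n\}.
\]
This subspace has finite codimension. It consists of the functions with $f(\lambda X)=O(\lambda^n)$ for each $X\in\fV$, so $I_m(\fV)I_n(\fV)\subseteq I_{m+n}(\fV)$.

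\begin{lem}\label{lem:graded}
\begin{enumerate}[(i)]
\item $\cH^2_\fV$ is the orthogonal sum of the spaces $P_n(\fV)$, and $\|p\|_2=\|p\|_\infty$ for $p\in P_n(\fV)$.
\item On $H^\infty(\fV)$ the maps $E_n$ are contractive and weak-$*$ continuous, and they separate functions. The polynomials are weak-$*$ dense.
\item $I_n(\fV)=\sum_{|w|=n}z^wH^\infty(\fV)$, where no closure is taken.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel of the restriction map on $\cH^2_d$ is closed and rotation invariant, hence graded. This gives the decomposition. We have $\|p\|_2=\|M_p1\|_2\le\|p\|_\infty$, and \eqref{eq:hom}, applied to the representative of $p$ of least norm, gives the reverse inequality.

(ii) The integral formula shows that $E_n$ is contractive, and $E_nf=E_n(M_f1)$ shows that it is weak-$*$ continuous. The Fej\'er means of $\sum E_nf$ are polynomials that converge to $f$ boundedly and pointwise, which gives the other two claims.

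(iii) For $F\in H^\infty(\fB_d)$, sort the monomials by their first letter to write $F=F(0)+\sum_i z_iF_i$. For every polynomial $h$,
\[
\sum_i\|F_ih\|_2^2=\|(F-F(0))h\|_2^2\le 4\|F\|_\infty^2\|h\|_2^2 ,
\]
so $F_i\in H^\infty(\fB_d)$. Iterating this and restricting to $\fV$, we can write every $f\in H^\infty(\fV)$ as
\[
f=\sum_{m<n}E_mf+\sum_{|w|=n}z^wf_w,\qquad f_w\in H^\infty(\fV).
\]
This proves one inclusion, and the other is clear.
\end{proof}

\section{Automatic continuity}\label{sec:auto}

We use the closed range theorem in the following form \cite[Theorem 4.14]{Rud91}: if the adjoint of a bounded operator between Banach spaces has norm closed range, then that range is weak-$*$ closed.

\begin{thm}\label{thm:auto}
Every algebra isomorphism $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ is bounded and weak-$*$ continuous.
\end{thm}

\begin{proof}
Write $A=H^\infty(\fV)$ and $B=H^\infty(\fW)$, with preduals $A_*$ and $B_*$. Fix $n$. By Lemma \ref{lem:graded}(iii), the subspace $K=\alpha^{-1}(I_{n+1}(\fW))$ is the range of the operator
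\[
\bigoplus_{|w|=n+1}A\longrightarrow A,\qquad (f_w)\longmapsto\sum_{|w|=n+1}\alpha^{-1}(z^w)f_w .
\]
The sum is finite, so this operator is bounded and weak-$*$ continuous; that is, it is an adjoint. Its range $K$ has finite codimension, and is therefore norm closed by the open mapping theorem. By the closed range theorem, $K$ is weak-$*$ closed. The linear map $E_n\circ\alpha$ vanishes on $K$, so it factors through the finite dimensional Hausdorff space $A/K$. Hence $E_n\circ\alpha$ is weak-$*$ continuous, and in particular bounded.

The maps $E_n$ are bounded and separate the elements of $B$. So $\alpha$ has closed graph, and is bounded. The functionals $\varphi\circ E_n$, with $n\ge0$ and $\varphi\in P_n(\fW)^*$, belong to $B_*$ and separate the elements of $B$, so they span a norm dense subspace of $B_*$. We have just seen that $\alpha^*$ maps them into $A_*$. Therefore $\alpha^*(B_*)\subseteq A_*$, which means that $\alpha$ is weak-$*$ continuous.
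\end{proof}

\section{Isomorphisms and maps between similarity envelopes}\label{sec:envelope}

Thanks to Theorem \ref{thm:auto}, only the weak-$*$ continuous representations concern us.

\begin{lem}\label{lem:reps}
Let $\pi\colon H^\infty(\fV)\to M_k$ be a unital weak-$*$ continuous homomorphism, and let $Y=(\pi(z_1),\dots,\pi(z_d))$. Then $Y\in\tV$ and $\pi=\Phi_Y$.
\end{lem}

\begin{proof}
Fix $i,j\le k$. For each $n$, choose a homogeneous polynomial $p_n$ of degree $n$ whose coefficients form a unit vector and such that
\[
p_n(Y)_{ij}=\Big(\sum_{|w|=n}|(Y^w)_{ij}|^2\Big)^{1/2}.
\]
By \eqref{eq:hom}, $p_n\to0$ boundedly and pointwise, so $p_n(Y)=\pi(p_n)\to0$. Put $\Psi(Q)=\sum_l Y_lQY_l^*$. Summing over $i$ and $j$, we find that $\operatorname{tr}\Psi^n(I)=\sum_{|w|=n}\operatorname{tr}Y^w(Y^w)^*\to0$.

Choose $n$ with $\Psi^n(I)<I$, and let $Q=\sum_{m<n}\Psi^m(I)\ge I$. Then
\[
\Psi(Q)=Q-I+\Psi^n(I)<Q ,
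\]
which says that $Q^{-1/2}YQ^{1/2}\in\fB_d$. The polynomials that define $\fV$ vanish at $Y$, because they are zero in $H^\infty(\fV)$. Hence $Y\in\tV$. Finally, $\pi$ and $\Phi_Y$ are weak-$*$ continuous and agree on polynomials, so they are equal.
\end{proof}

In the next proposition $\bullet$ stands for either $b$ or $cb$, and $\|\cdot\|_b$ is the usual norm.

\begin{prop}\label{prop:dictionary}
\begin{enumerate}[(i)]
\item Let $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ be an algebra isomorphism, and let $G=(\alpha(z_1),\dots,\alpha(z_d))$. Then $G$ is an nc biholomorphism of $\tW$ onto $\tV$, and $\alpha(f)=f\circ G$. If $\|\alpha\|_\bullet$ and $\|\alpha^{-1}\|_\bullet$ are finite, then $G$ is $\delta_\bullet$-bi-Lipschitz.
\item If $G\colon\tW\to\tV$ is a $\delta_\bullet$-bi-Lipschitz nc bijection, then $\alpha(f)=f\circ G$ defines an isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ for which $\|\alpha\|_\bullet$ and $\|\alpha^{-1}\|_\bullet$ are finite.
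\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $X\in\tW$. By Theorem \ref{thm:auto}, Lemma \ref{lem:reps} applies to $\Phi_X\circ\alpha$. It gives $G(X)\in\tV$ and $\Phi_X\circ\alpha=\Phi_{G(X)}$, that is, $\alpha(f)=f\circ G$. In the same way $\alpha^{-1}$ is composition with a map $F\colon\tV\to\tW$. Applying $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ to the coordinate functions shows that $F=G^{-1}$.

By Theorem \ref{thm:model}(ii), the coordinates of $G$ and $F$ extend to bounded nc functions on the ambient balls, and hence to locally bounded nc functions on their similarity envelopes. The Lipschitz estimate for $G$ follows from
\[
\Phi_{G(X)}-\Phi_{G(Y)}=(\Phi_X-\Phi_Y)\circ\alpha ,
\]
and likewise for $F$.

(ii) Let $L$ be a Lipschitz constant for $G$. Take $X\in\fW$, and let $0$ be the zero tuple of the same size. Then $G(0)$ is a direct sum of copies of a scalar point of $\tV$, so $G(0)\in\fV$. Evaluations at points of $\fV$ and $\fW$ are complete contractions, and therefore
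\[
\|\Phi_{G(X)}\|_\bullet\le\|\Phi_{G(0)}\|_\bullet+L\|\Phi_X-\Phi_0\|_\bullet\le1+2L .
\]
So for $f\in H^\infty(\fV)$ the nc function $f\circ G$ is bounded on $\fW$, and $\|\alpha\|_\bullet\le1+2L$. The inverse of $G$ is also a Lipschitz nc map, and composition with it is the inverse of $\alpha$.
\end{proof}

\section{The classification}\label{sec:class}

We first move the origin into place. We write $|\cdot|$ for the Euclidean norm of a scalar point.

\begin{lem}\label{lem:origin}
If $H^\infty(\fV)$ and $H^\infty(\fW)$ are isomorphic, then there is an isomorphism between them whose biholomorphism sends $0$ to $0$.
\end{lem}

\begin{proof}
Let $\alpha(f)=f\circ G$ be an isomorphism, and consider the scalar points $a=G(0)$ and $b=G^{-1}(0)$. We may assume that they are nonzero. Put $r=|b|$ and
\[
h(\lambda)=G\Big(\frac{r-\lambda}{1-r\lambda}\cdot\frac br\Big),\qquad\lambda\in\D .
\]
This is a holomorphic map into the Euclidean unit ball, with $h(0)=0$ and $h(r)=a$. The Schwarz lemma gives $|h(\lambda)|\le|\lambda|$, so $|a|\le|b|$. By symmetry, $|a|=|b|=r$. Thus $h(\lambda)/\lambda$ takes values in the closed ball and equals the unit vector $a/r$ at $\lambda=r$. By the maximum principle, its inner product with $a/r$ is identically $1$. Hence $h(\lambda)=\lambda a/r$.

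Choose $\mu$ with $|\mu|=1$ and $\mu+\bar\mu=1+r^2$. Then $1-r^2\mu=\mu(1-\mu)$, so the identity $h(r\mu)=\mu a$ reads $G(\bar\mu b)=\mu a$. Let $\gamma$ denote the automorphism $(\gamma f)(X)=f(\mu X)$ of either algebra. The isomorphism $\alpha\gamma\alpha^{-1}\gamma\alpha$ is composition with the map $X\mapsto G(\mu G^{-1}(\mu G(X)))$, and this map sends $0$ to
\[
G(\mu G^{-1}(\mu a))=G(\mu\bar\mu b)=0 . \qedhere
\]
\end{proof}

Next we keep only the lowest order terms of such an isomorphism.

\begin{prop}\label{prop:linear}
If $H^\infty(\fV)$ and $H^\infty(\fW)$ are isomorphic, then there is a bounded invertible operator $T\colon\cH^2_\fV\to\cH^2_\fW$ such that
\[
M_{\beta(f)}=TM_fT^{-1}
\]
defines an isomorphism $\beta\colon H^\infty(\fV)\to H^\infty(\fW)$ for which every $\beta(z_i)$ is a linear function.
\end{prop}

\begin{proof}
Take $\alpha$ as in Lemma \ref{lem:origin}. Then $\alpha(z_i)\in I_1(\fW)$ for all $i$, so Lemma \ref{lem:graded}(iii) gives $\alpha(I_n(\fV))\subseteq I_n(\fW)$ for all $n$. The same holds for $\alpha^{-1}$. Hence $\alpha$ induces bijections between the quotients $I_n/I_{n+1}$, which $E_n$ identifies with the spaces $P_n$. In other words, the map
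\[
T_n=E_n\circ\alpha\colon P_n(\fV)\to P_n(\fW)
\]
is invertible, with inverse $E_n\circ\alpha^{-1}$. For $p\in P_m(\fV)$ and $q\in P_n(\fV)$, comparing the terms of degree $m+n$ in $\alpha(pq)=\alpha(p)\alpha(q)$ gives
\begin{equation}\label{eq:mult}
T_{m+n}(pq)=T_m(p)\,T_n(q).
\end{equation}

By Theorem \ref{thm:auto}, $\alpha$ and $\alpha^{-1}$ are bounded. Since $E_n$ is contractive, $\|T_n\|\le\|\alpha\|$ and $\|T_n^{-1}\|\le\|\alpha^{-1}\|$. By Lemma \ref{lem:graded}(i), these are also bounds for the Hilbert space norms. So $T=\bigoplus_nT_n$ is a bounded invertible operator from $\cH^2_\fV$ onto $\cH^2_\fW$.

By \eqref{eq:mult}, $TM_pT^{-1}=M_{Tp}$ for every polynomial $p$. Conjugation by $T$ is a weak-$*$ homeomorphism, and it carries the polynomial multipliers of $\cH^2_\fV$ onto those of $\cH^2_\fW$. It therefore carries the weak-$*$ closure $H^\infty(\fV)$ onto $H^\infty(\fW)$. Finally, $\beta(z_i)=T_1z_i\in P_1(\fW)$.
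\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (o), and let $\beta$ be as in Proposition \ref{prop:linear}. Being similarities, $\beta$ and $\beta^{-1}$ are weak-$*$ continuous and completely bounded. This gives (a)--(c). By Proposition \ref{prop:dictionary}(i), the linear map $(\beta(z_1),\dots,\beta(z_d))$ is an nc biholomorphism of $\tW$ onto $\tV$ that is bi-Lipschitz for both distances. This gives (d)--(g).

Conversely, each of (a)--(c) contains (o). Each of (d)--(g) provides a bi-Lipschitz nc bijection, because a bi-Lipschitz map is injective on every level. So each of them implies (o) by Proposition \ref{prop:dictionary}(ii).

The assertions about an individual isomorphism $\alpha$ follow from Theorem \ref{thm:auto} and the two parts of Proposition \ref{prop:dictionary}. The map $G$ is unique because its coordinates must be the functions $\alpha(z_i)$.
\end{proof}

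The proof replaces a given isomorphism by a completely bounded one, and so it leaves the following question open.

\begin{quest}\label{q:cb}
Is every isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ completely bounded?
\end{quest}

For $\fV=\fW=\fB_d$ the answer is affirmative, since Shamovich \cite{Sha26} has shown that the automorphism group of $H^\infty(\fB_d)$ is generated by the inner and the unitarily implemented automorphisms.

\begin{thebibliography}{99}

\bibitem{DP98}
K.~R. Davidson and D.~R. Pitts,
\emph{The algebraic structure of non-commutative analytic Toeplitz algebras},
Math. Ann. \textbf{311} (1998), 275--303.

\bibitem{DRS11}
K.~R. Davidson, C.~Ramsey and O.~M. Shalit,
\emph{The isomorphism problem for some universal operator algebras},
Adv. Math. \textbf{228} (2011), 167--218.

\bibitem{DW11}
K.~R. Davidson and A.~Wright,
\emph{Operator algebras with unique preduals},
Canad. Math. Bull. \textbf{54} (2011), 411--421.

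\bibitem{DM14}
A.~Dor-On and D.~Markiewicz,
\emph{Operator algebras and subproduct systems arising from stochastic matrices},
J. Funct. Anal. \textbf{267} (2014), 1057--1120.

\bibitem{Har17}
M.~Hartz,
\emph{On the isomorphism problem for multiplier algebras of Nevanlinna--Pick spaces},
Canad. J. Math. \textbf{69} (2017), 54--106.

\bibitem{HS24}
M.~Hartz and O.~M. Shalit,
\emph{Tensor algebras of subproduct systems and noncommutative function theory},
Canad. J. Math. \textbf{76} (2024); arXiv:2212.12729.

\bibitem{KS19}
E.~T.~A. Kakariadis and O.~M. Shalit,
\emph{On operator algebras associated with monomial ideals in noncommuting variables},
J. Math. Anal. Appl. \textbf{472} (2019), 738--813.

\bibitem{KVV14}
D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov,
\emph{Foundations of Free Noncommutative Function Theory},
Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem{Pop14}
G.~Popescu,
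\emph{Similarity problems in noncommutative polydomains},
J. Funct. Anal. \textbf{267} (2014), 4446--4498.

\bibitem{Rud91}
W.~Rudin,
\emph{Functional Analysis}, second edition, McGraw-Hill, 1991.

\bibitem{SSS18}
G.~Salomon, O.~M. Shalit and E.~Shamovich,
\emph{Algebras of bounded noncommutative analytic functions on subvarieties of the noncommutative unit ball},
Trans. Amer. Math. Soc. \textbf{370} (2018), 8639--8690.

\bibitem{SSS20}
G.~Salomon, O.~M. Shalit and E.~Shamovich,
\emph{Algebras of noncommutative functions on subvarieties of the noncommutative ball: the bounded and completely bounded isomorphism problem},
J. Funct. Anal. \textbf{278} (2020), 108427; arXiv:1806.00410.

\bibitem{SSSS26}
M.~Scherer, O.~M. Shalit, E.~Shamovich and M.~Suryawanshi,
\emph{Isomorphisms and representations of noncommutative function algebras},
preprint (2026), arXiv:2611.09389.

\bibitem{Sha26}
E.~Shamovich,
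\emph{Similarity preserving noncommutative maps},
preprint (2026), arXiv:2611.28428.

\end{thebibliography}

\end{document}
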